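\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\bd}{{\mathbf d}}
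\newcommand{\bk}{{\mathbf k}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bY}{{\mathbf Y}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}

\begin{document}

\title{Inclusive prime number races with linearly dependent zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume the generalized Riemann hypothesis. Martin and Ng proved that a prime number race modulo~$q$ is inclusive if enough Dirichlet $L$-functions have enough zeros whose ordinates occur in no linear relation at all. We show that no such zero is needed, and that the ordinates may even span a $\Q$-vector space of dimension~$2$: every race is strongly inclusive as soon as the coefficients of each linear relation among the positive ordinates add up to~$0$. For every ordering of the contestants to have positive lower logarithmic density, it is enough to exclude the relations with small integer coefficients adding up to exactly~$2$. It is also enough that the zeros of different $L$-functions be independent of one another, with arbitrary relations among the zeros of each one. These statements follow from a general theorem that contains the main theorem of Martin and Ng. The proof uses the logarithmic singularities, at the logarithms of primes, of sums over the zeros in the upper half-plane.
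\end{abstract}

\maketitle

\section{Introduction}

Fix a modulus $q\ge3$, and write $\pi(x;q,a)$ for the number of primes $p\le x$ with $p\equiv a\pmod q$. The prime number race among $r\ge2$ distinct reduced residues $a_1,\dots,a_r$ concerns the $r!$ orderings
\begin{equation}\label{ordering}
\pi(x;q,a_{\sigma(1)})>\cdots>\pi(x;q,a_{\sigma(r)}),
\end{equation}
where $\sigma$ is a permutation. The problem of Shanks and R\'enyi asks whether each ordering holds for arbitrarily large~$x$. We study several stronger properties, the first three of which were named by Martin and Ng~\cite{MN}.

\begin{definition}
Put
\[
E(x)=\frac{\log x}{\sqrt x}\big(\phi(q)\pi(x;q,a_j)-\pi(x)\big)_{1\le j\le r}.
\]
Let $\cV=\R^r$ if $r<\phi(q)$, and let $\cV$ be the hyperplane $x_1+\cdots+x_r=0$ if $r=\phi(q)$. The logarithmic density of a set $\cP\subset[1,\infty)$ is the limit of $\frac1y\operatorname{meas}\{0\le t\le y\colon e^t\in\cP\}$ as $y\to\infty$, and its lower logarithmic density is the corresponding lower limit. The race is called:
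\begin{enumerate}
\item \emph{weakly inclusive} if, for each $\sigma$, the solutions of~\eqref{ordering} have a logarithmic density;
\item \emph{inclusive} if all these densities exist and are positive;
\item \emph{strongly inclusive} if $\{x\colon E(x)\in B\}$ has a positive logarithmic density for each open ball $B$ centered in~$\cV$;
\item \emph{lower inclusive} if, for each $\sigma$, the solutions of~\eqref{ordering} have positive lower logarithmic density;
\item \emph{fully supported} if each of the sets in~(c) has positive lower logarithmic density.
\end{enumerate}
A fully supported race is lower inclusive, and for a lower inclusive race the Shanks--R\'enyi problem has a positive answer.
\end{definition}

Let GRH denote the Riemann hypothesis for all Dirichlet $L$-functions modulo~$q$. Under GRH, Kaczorowski~\cite{Ka2} showed that the class $1$ is ahead of all other classes, and also behind them, for arbitrarily large~$x$; see~\cite{Ka3} for further results of this kind. Rubinstein and Sarnak~\cite{RS} showed under GRH that $E(x)$ has a limiting logarithmic distribution~$\mu$. They proved that all races are inclusive under the additional hypothesis LI, which says that the nonnegative ordinates of the zeros are linearly independent over~$\Q$.

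Martin and Ng~\cite{MN} weakened LI considerably. They call a positive ordinate \emph{self-sufficient} if it is not a rational combination of the other positive ordinates modulo~$q$, and they call a character \emph{robust} if $\sum1/\gamma$ diverges over its self-sufficient ordinates. Their main theorem \cite[Theorem~1.11]{MN} says that a race with enough robust characters is strongly inclusive. Weaker conditions for the existence of the densities were then found by Devin~\cite{De1,De2} and Bailleul~\cite{Ba}, who require a suitable finite set of ordinates whose span meets the span of the others trivially. In the opposite direction, Bailleul, Hayani, and Untrau~\cite{BHU} obtain rates of convergence from an effective form of~LI.

Robustness forces the ordinates to span a space of infinite dimension, and the positivity of the densities in~\cite{MN} comes from the resulting supply of independent random variables. We show that one or two extra degrees of freedom can do the same work. What matters is a single integer attached to each linear relation.

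\begin{notation}
Let $\cX$ be the set of nonprincipal characters modulo~$q$. For $\chi\in\cX$, let $\Gamma(\chi)$ be the set of distinct $\gamma>0$ with $L(\frac12+i\gamma,\chi)=0$, and let $m_\gamma$ be the order of that zero. Let $\Gamma(q)$ be the disjoint union of the sets~$\Gamma(\chi)$. We do not assume that zeros are simple, that different $L$-functions have different zeros, or that $L(\frac12,\chi)\ne0$.
\end{notation}

\begin{definition}
A \emph{relation} is a finitely supported family of integers $(n_\gamma)_{\gamma\in\Gamma(q)}$ with $\sum n_\gamma\gamma=0$. Its \emph{degree on} a set $\cA\subset\Gamma(q)$ is $\sum_{\gamma\in\cA}n_\gamma$, and its \emph{degree} is its degree on~$\Gamma(q)$. A nonempty set $\cA$ is \emph{balanced} if every relation has degree~$0$ on~$\cA$.
\end{definition}

A self-sufficient ordinate forms a balanced set with one element. We state two special cases of our results before giving the general theorem.

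\begin{theorem}\label{degree theorem}
Assume GRH.
\begin{enumerate}
\item If every relation has degree~$0$, then every prime number race modulo~$q$ is inclusive and strongly inclusive.
\item Suppose that, for some $T_0\ge3$, no relation of degree~$2$ is supported on the ordinates $\gamma>T_0$ and satisfies $|n_\gamma|\le(\log\gamma)^3$ for all of them. Then every prime number race modulo~$q$ is fully supported.
\end{enumerate}
\end{theorem}

The hypothesis of~(a) says that one number, the least ordinate, is not a rational combination of differences of ordinates. It would hold if all the ordinates belonged to $\sqrt2+\Q$. The hypothesis of~(b) would hold even if every ordinate were a fraction $u/v$ with $u\equiv v\equiv1\pmod3$. In both situations no ordinate would be self-sufficient. Part~(b) shows that if a single ordering in a single race eventually ceases to occur, then under GRH there are identities
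\[
\gamma_1+\cdots+\gamma_{k+2}=\gamma_1'+\cdots+\gamma_k'
\]
in which all the ordinates are as large as we please.

\begin{theorem}\label{character theorem}
Assume GRH.
\begin{enumerate}
\item If for each $\chi\in\cX$ there is a $T$ such that $\Gamma(\chi)\cap[T,\infty)$ is balanced, then every prime number race modulo~$q$ is inclusive and strongly inclusive.
\item If the sum of the $\Q$-vector spaces spanned by the sets $\Gamma(\chi)$, $\chi\in\cX$, is direct, then every prime number race modulo~$q$ is fully supported.
\end{enumerate}
\end{theorem}

To interpret~(a), consider the gaps between consecutive elements of the sets $\{0\}\cup\Gamma(\chi)$. By summation by parts, a tail of $\Gamma(\chi)$ is balanced exactly when the gap preceding it is not a rational combination of the other gaps. Thus \emph{one} self-sufficient gap for each character can replace infinitely many self-sufficient zeros. Part~(b) retains from LI only the independence between different $L$-functions.

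The general theorem requires some more terminology. A \emph{block} of $\chi$ is a nonempty intersection $\cA$ of $\Gamma(\chi)$ with an interval, bounded or not. Its \emph{weight} is
\[
\frac1{\min\cA}+\log\frac{\sup\cA}{\min\cA}\in(0,\infty].
\]
A relation has \emph{type} $\chi$ if, for every $\chi'\in\cX$, its degree on $\Gamma(\chi')$ is the number of times $\chi'$ occurs in the list $\chi,\overline\chi$. Such a relation has degree~$2$.

\begin{definition}\label{flexible def}
A character $\chi\in\cX$ is \emph{anchored} if $\Gamma(\chi)$ has a balanced subset. It is \emph{flexible} if it has at least one of the following three properties.
\begin{enumerate}
\item It is \emph{block-robust}: it has pairwise disjoint balanced blocks of infinite total weight.
\item It is \emph{rotatable}: there are integers $M_\gamma\ge0$ with
\begin{equation}\label{M condition}
\sum_{\gamma\in\Gamma(q)}\frac{m_\gamma}{\gamma(M_\gamma+1)}<\infty
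\end{equation}
such that no relation of type $\chi$ satisfies $|n_\gamma|\le M_\gamma$ for all~$\gamma$.
\item It is \emph{separated}: there is a set $\cP\subset\cX$ containing $\chi$ such that the $\Q$-spans of $\bigcup_{\chi'\in\cP}\Gamma(\chi')$ and $\bigcup_{\chi'\in\cX\setminus\cP}\Gamma(\chi')$ meet only in~$0$, where $\overline\chi\notin\cP$ if $\chi$ is complex and $\cP=\{\chi\}$ if $\chi$ is real.
\end{enumerate}
\end{definition}

Write $\bv_\chi=(\chi(a_1),\dots,\chi(a_r))$, and let $\cV_\chi\subset\R^r$ be the span of $\Re\bv_\chi$ and~$\Im\bv_\chi$. By orthogonality, $\sum_{\chi\in\cX}\cV_\chi=\cV$.

\begin{theorem}\label{main theorem}
Assume GRH, and consider the race among $a_1,\dots,a_r$ modulo~$q$.
\begin{enumerate}
\item Suppose that for all $i\ne j$ there is an anchored character with $\chi(a_i)\ne\chi(a_j)$. Then the race is weakly inclusive, and ties have logarithmic density~$0$.
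\item Suppose that $(1,\dots,1)$ and the spaces $\cV_\chi$ with $\chi$ flexible span~$\R^r$. Then the race is lower inclusive. It is inclusive if the hypothesis of~{\rm(a)} also holds, which is automatic when the block-robust characters suffice for the spanning condition.
\item Suppose that the spaces $\cV_\chi$ with $\chi$ flexible span~$\cV$. Then the race is fully supported. It is strongly inclusive if, in addition, there is a $\chi\in\cX$ such that $\Gamma(\chi)$ has two disjoint balanced subsets, or such that $\chi$ and $\overline\chi$ (possibly equal) are both anchored.
\end{enumerate}
\end{theorem}

\begin{cor}\label{all races cor}
Assume GRH. Suppose that for every $\chi\in\cX$, with the possible exception of one real character, $\chi$ or $\overline\chi$ is flexible. Then every prime number race modulo~$q$ is fully supported.
\end{cor}

For prime $q$, for instance, it suffices to divide the characters into two groups, with each complex character apart from its conjugate, so that the two spans of ordinates meet only in~$0$.

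\begin{remark}
A self-sufficient ordinate $\gamma$ is a balanced block of weight~$1/\gamma$. Hence a character with such an ordinate is anchored, and a robust character is block-robust and has infinitely many disjoint balanced subsets. Theorem~\ref{main theorem} therefore contains \cite[Theorem~1.11]{MN}. Part~(b) of that theorem asks only that the sums $\sum1/\gamma$ reach an unspecified constant~$W(q)$. This statement follows on taking $W(q)$ larger than each of those sums that converges, although we obtain no effective value in this way.
\end{remark}

\begin{remark}
One would like to deduce from GRH alone that every race is inclusive. We have not been able to do so, and all our hypotheses on the zeros, which are consequences of~LI, remain unproved for general~$q$. Note also that Theorems~\ref{degree theorem}(b) and~\ref{character theorem}(b) give positive lower densities only. The existence of the densities then needs a separate hypothesis, such as that of Theorem~\ref{main theorem}(a) or those of~\cite{Ba,De2}.
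\end{remark}

\section{Conventions and plan of the proof}

We assume GRH from now on. Implicit constants may depend on~$q$, and any further dependence is shown by a subscript. The unit circle in $\C$ is denoted by~$\T$, and the dot product on $\C^r$ is bilinear.

Let $N(T,\chi)$ count the zeros of $L(s,\chi)$ on the critical line with $0<\gamma\le T$, with multiplicity. If $\chi$ has conductor $q^*$, then GRH implies (see~\cite{Se2,CCM})
\begin{equation}\label{counting}
N(T,\chi)=\frac T{2\pi}\log\frac{q^*T}{2\pi e}+O\Big(\frac{\log T}{\log\log T}\Big)\qquad(T\ge3).
\end{equation}
In particular there are $O(\log(T+2))$ zeros with ordinate in $[T,T+1]$.

\subsection{Outline of the argument}

By the explicit formula, $E(e^t)$ is essentially the real part of a linear combination of the series
\[
k_\chi(t)=\sum_{\gamma\in\Gamma(\chi)}\frac{m_\gamma e^{i\gamma t}}{\frac12+i\gamma}.
\]
These series have logarithmic singularities at the points $t=\log p$. This phenomenon goes back to Landau~\cite{La} and Cram\'er~\cite{Cr}, and Kaczorowski developed it in his theory of $k$-functions, whose boundary behavior he applied to races~\cite{Ka1,Ka2,Ka3}. In $E(e^t)$ the singular terms cancel, and only a small jump remains.

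Suppose now that the relations permit us to multiply all the phases $e^{i\gamma t}$ by one nonreal constant. This does not change~$\mu$, but it destroys the cancellation. The singularity at a large prime has a tiny coefficient, yet it is unbounded, and it plays out over so short an interval that everything else is nearly constant. It therefore traces an almost straight ray inside $\supp\mu$, in a direction determined by $p$ modulo~$q$. Primes of every reduced class occur near almost every point, so such rays issue from every point of $\supp\mu$. Thus the support is invariant under translations. We show in this way that $\supp\mu$ is invariant under $\cV_\chi$ for each flexible~$\chi$, with an additional argument for blocks too short to detect the primes.

\subsection{Organization}

Section~\ref{model section} realizes $\mu$ on a compact group and gives a criterion for a point to lie in its support. Section~\ref{singularity section} analyzes the singularities, using only GRH. The existence of the densities is proved in Section~\ref{existence section} and their positivity in Section~\ref{support section}, where the proofs of all the theorems are completed. Appendix~\ref{Kronecker appendix} contains the form of Kronecker's theorem needed for rotatable characters.

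\section{Explicit formulae and the limiting distribution}\label{model section}

\subsection{Series over the zeros}

Let $\cD$ be the $\Q$-span of $\Gamma(q)$, and let $\Omega$ be the group of all homomorphisms $\cD\to\T$. It is compact and metrizable, and we give it Haar probability measure. For real $t$, define $e_t\in\Omega$ by $e_t(\gamma)=e^{i\gamma t}$. By Weyl's criterion, the path $(e_t)_{t\ge0}$ is equidistributed in~$\Omega$. For $\cA\subset\Gamma(\chi)$, put
\[
Z_\cA(\omega)=\sum_{\gamma\in\cA}\frac{m_\gamma\omega(\gamma)}{\frac12+i\gamma},\qquad
Z_\cA(\omega;t)=\sum_{\gamma\in\cA}\frac{m_\gamma\omega(\gamma)e^{i\gamma t}}{\frac12+i\gamma},\qquad
k_\cA(t)=Z_\cA(1;t).
\]
We use the subscript $\chi$ when $\cA=\Gamma(\chi)$, and we write $\bZ=(Z_\chi)_{\chi\in\cX}$ and $\bk=(k_\chi)_{\chi\in\cX}$. A superscript $T$ restricts a sum to $\gamma\le T$.

The first series converges in $L^2(\Omega)$. The next lemma shows that the second converges in $L^2_{\rm loc}(\R)$ for \emph{every}~$\omega$. This is the almost periodicity in the sense of Stepanov used by Kaczorowski and Ramar\'e~\cite{KR}.

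\begin{lemma}\label{mean square lemma}
For any finite sum with positive frequencies $\gamma$, and any real~$Y$,
\begin{equation}\label{mean square}
\int_Y^{Y+1}\Big|\sum_\gamma c_\gamma e^{i\gamma t}\Big|^2dt\ll\sum_{n\ge0}\Big(\sum_{n<\gamma\le n+1}|c_\gamma|\Big)^2.
\end{equation}
Consequently, uniformly in $\cA$, $\omega$, $Y$, and $T\ge2$,
\begin{equation}\label{tail}
\int_Y^{Y+1}\big|Z_\cA(\omega;t)-Z_\cA^T(\omega e_t)\big|^2dt\ll\frac{\log^2T}T.
\end{equation}
\end{lemma}

\begin{proof}
Majorize the indicator function of $[Y,Y+1]$ by a multiple of a translate of $(\sin(t/2)/t)^2$, whose Fourier transform vanishes outside $[-1,1]$. The integral in~\eqref{mean square} is then $\ll\sum_{|\gamma-\gamma'|\le1}|c_\gamma c_{\gamma'}|$, which gives the first claim. The second follows from~\eqref{counting}.
\end{proof}

Let $f$ be a real-affine function of $\bZ$ with values in a Euclidean space, and let $f(\omega;t)$ be the same function of $\bZ(\omega;t)$. We write $\supp f$ for the support of the law of $f(\omega)$, and $\Sigma(f)$ for the support of the law of the pair $(\omega,f(\omega))$.

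\begin{lemma}\label{transfer lemma}
Let $f$ be as above.
\begin{enumerate}
\item The limiting distribution of $(e_t,f(1;t))$ as $t\to\infty$ is the law of $(\omega,f(\omega))$.
\item For every $\omega\in\Omega$, we have $(\omega e_t,f(\omega;t))\in\Sigma(f)$, and hence $f(\omega;t)\in\supp f$, for almost all real~$t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(a) holds for the continuous function $f^T$ by equidistribution. Testing against bounded Lipschitz functions and using~\eqref{tail}, we may let $T\to\infty$.

For~(b), fix $Y$ and set
\[
\Phi(\omega)=\int_Y^{Y+1}\dist\big((\omega e_t,f(\omega;t)),\Sigma(f)\big)\,dt,
\]
where the distance is the sum of the distances in the two factors. Define $\Phi_T$ in the same way with $f^T(\omega e_t)$ in place of $f(\omega;t)$. Each $\Phi_T$ is continuous, and $\Phi_T\to\Phi$ uniformly by~\eqref{tail}. Since Haar measure is invariant and $(\omega,f(\omega))\in\Sigma(f)$ almost surely,
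\[
\int_\Omega\Phi_T\,d\omega=\int_\Omega\dist\big((\omega,f^T(\omega)),\Sigma(f)\big)\,d\omega\le\int_\Omega\|f^T-f\|\,d\omega\to0.
\]
So $\Phi$ is continuous and nonnegative with integral~$0$, and it vanishes identically.
\end{proof}

\subsection{Explicit formulae}

The explicit formula for $\psi(x,\chi)$ \cite[Chapter~12]{MV} gives, for $\chi\in\cX$ and almost all $t\ge1$,
\begin{equation}\label{explicit psi}
e^{-t/2}\psi(e^t,\chi)=-2\ord_{s=1/2}L(s,\chi)-k_\chi(t)-\overline{k_{\overline\chi}(t)}+O(te^{-t/2}).
\end{equation}
For the principal character the same formula holds with the zeros of $\zeta(s)$ and an extra term~$e^{t/2}$. By \cite[Lemma~2.1]{RS}, there is a constant vector $\bb$ such that, for almost all $t\ge1$,
\begin{equation}\label{explicit E}
E(e^t)=F(1;t)+O(1/t),\qquad\text{where}\quad F=\bb-2\Re\sum_{\chi\in\cX}\overline\bv_\chi Z_\chi.
\end{equation}
By Lemma~\ref{transfer lemma}(a), $\mu$ is the law of $F(\omega)$. Its support lies in $\cV$, because the coordinates of $E(x)$ add up to $o(1)$ when $r=\phi(q)$. The portmanteau theorem shows that $\{x\colon E(x)\in B\}$ has positive lower logarithmic density if $B$ is open and meets $\supp\mu$. It also shows that this set has logarithmic density $\mu(B)$ if $\mu(\partial B)=0$.

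We next record that primes occur near almost every point. The argument is Selberg's~\cite{Se1}, and such results were used to sample races at primes by Lichtman, Martin, and Pomerance~\cite{LMP}.

\begin{lemma}\label{primes lemma}
Let $(a,q)=1$. For all $t>0$ outside a set of finite measure, there is a prime $p\equiv a\pmod q$ with $0<\log p-t\le e^{-2\lfloor t\rfloor/3}$.
\end{lemma}

\begin{proof}
Let $Y$ be a large integer and $\delta=e^{-2Y/3}$. For $Y\le t<Y+1$, put
\[
g(t)=e^{-t/2}\Big(\phi(q)\big(\psi(e^{t+\delta};q,a)-\psi(e^t;q,a)\big)-e^t(e^\delta-1)\Big).
\]
By~\eqref{explicit psi}, up to $O(\delta+Ye^{-Y/2})$ this is a series over zeros with coefficients $\ll m_\gamma\min(\delta,1/\gamma)$. Hence $\int_Y^{Y+1}|g|^2\ll\delta Y^2$ by~\eqref{mean square}. If there is no prime as required, then the higher prime powers contribute $O(Y^2)$ to the difference of the values of $\psi$, and so $|g(t)|\gg\delta e^{Y/2}$. Such $t$ have measure $\ll Y^2e^{-Y/3}$, which is summable over~$Y$.
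\end{proof}

\begin{cor}\label{base point cor}
Let $\bx\in\supp\mu$, let $\ep>0$, and let $(a,q)=1$. There are a prime $p>q$ with $p\equiv a\pmod q$ and a bounded open interval $I$ containing $\log p$ such that $\|F(1;t)-\bx\|<\ep$ for almost all $t\in I$.
\end{cor}

\begin{proof}
The $t_0$ with $\|E(e^{t_0})-\bx\|<\ep/2$ form a set of infinite measure. Choose a large one to which Lemma~\ref{primes lemma} applies, and let $I=(t_0,t_0+2e^{-2\lfloor t_0\rfloor/3})$. The prime counts change by $O(e^{t_0/3})$ over $I$, so $E(e^t)=E(e^{t_0})+o(1)$ there. Now apply~\eqref{explicit E}.
\end{proof}

\section{Singularities at the logarithms of primes}\label{singularity section}

Put $\kappa_p=(\log p)/(2\pi\sqrt p)$. We need Landau's formula with some uniformity in $p$, as obtained by Gonek~\cite{Go} for~$\zeta(s)$. We include the standard proof.

\begin{lemma}\label{Landau lemma}
For $\chi\in\cX$, primes $p>q$, and $T\ge2$,
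\[
\sum_{\gamma\in\Gamma(\chi),\ \gamma\le T}m_\gamma p^{i\gamma}=-\kappa_p\chi(p)T+O\big(\sqrt p\,\log^2p\,\log T\big).
\]
\end{lemma}

\begin{proof}
We may replace $\chi$ by the primitive character inducing it, and assume that $T$ is not an ordinate. Fix $0<T_1<1$ below the least positive ordinate, and let $c=1+1/\log p$. Integrate $\frac1{2\pi i}\frac{L'}L(s,\chi)p^s$ around the rectangle $-\frac12\le\Re s\le c$, $T_1\le\Im s\le T$. The result is $\sqrt p$ times the sum in question.

On the right side we integrate the Dirichlet series term by term. This gives $-\frac{T-T_1}{2\pi}\chi(p)\log p$, with an error
\[
\ll\sum_{n\ne p}\frac{\Lambda(n)(p/n)^c}{|\log(p/n)|}\ll p\log^2p.
\]
The bottom side contributes $O(p)$. On the top side, $\frac{L'}L(s,\chi)=\sum_\rho(s-\rho)^{-1}+O(\log T)$, where $\rho$ runs over the $O(\log T)$ zeros with $|\Im\rho-T|\le1$ \cite[Chapter~12]{MV}. For each $\rho$, we move the path vertically a distance $1$ away from $\rho$, keeping its endpoints. On the new path $|s-\rho|\ge\frac12$, so $\int p^s(s-\rho)^{-1}ds\ll p$. Thus the top side contributes $O(p\log T)$.

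On the left side, the functional equation gives $\frac{L'}L(s,\chi)=-\frac{L'}L(1-s,\overline\chi)+h(s)$, where $h(s)\ll\log(|s|+2)$ and $h'(s)\ll1/|s|$. The first term contributes $O(1)$ by termwise integration, and the second contributes $O(\log T)$ by integration by parts.
\end{proof}

\begin{lemma}\label{spike lemma}
Let $\chi\in\cX$, let $p>q$ be prime, and let $0<\delta\le\frac12$. Let $\cJ$ be a union of disjoint intervals with left endpoints $T_j\ge2$. Put $\cA=\Gamma(\chi)\cap\cJ$ and $\ell(\delta)=\int_{\cJ\cap[2,1/\delta]}du/u$. Then
\[
\bigg(\frac1\delta\int_0^\delta\big|k_\cA(\log p+s)-i\kappa_p\chi(p)\ell(\delta)\big|^2ds\bigg)^{1/2}
\ll\kappa_p+\sqrt p\,\log^2p\,\bigg(\sum_j\frac{\log T_j}{T_j}+\delta^{1/3}\bigg).
\]
\end{lemma}

\begin{proof}
Let $V=\delta^{-2}$. By~\eqref{tail}, the ordinates exceeding $V$ contribute $\ll(\delta V)^{-1/2}\log V\ll\delta^{1/3}$. For $0\le s\le\delta$, the function $g(u)=e^{ius}/(\frac12+iu)$ satisfies $|g(u)|\le1/u$ and $|g'(u)|\le u^{-2}+\delta/u$. Lemma~\ref{Landau lemma} and partial summation on each interval therefore give
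\[
k_\cA^V(\log p+s)=-\kappa_p\chi(p)\int_{\cJ\cap[2,V]}g(u)\,du+O\bigg(\sqrt p\,\log^2p\,\Big(\sum_j\frac{\log T_j}{T_j}+\delta\log^2V\Big)\bigg).
\]
Since $g(u)=1/(iu)+O(\delta+u^{-2})$, the range $u\le1/\delta$ contributes $-i\ell(\delta)+O(1)$ to the integral. By Plancherel's theorem, the contribution of the range $u>1/\delta$ has mean square at most $\frac{2\pi}\delta\int_{1/\delta}^\infty u^{-2}du=2\pi$ over $0\le s\le\delta$.
\end{proof}

The following proposition is the heart of the paper. It needs no hypothesis on the relations.

\begin{prop}\label{key prop}
Let $\bw\in\C^\cX$ satisfy $w_{\overline\chi}=\overline{w_\chi}$ for all $\chi$. If $(\omega,\by)\in\Sigma(\bZ)$, then $(\omega,\by+i\bw)\in\Sigma(\bZ)$.
\end{prop}

\begin{proof}
The vectors $(\chi(a))_{\chi\in\cX}$, with $a$ running over the reduced residues, span the real vector space of all such~$\bw$. Their sum is zero, so every $\bw$ is a combination of them with positive coefficients. It is thus enough to treat $\bw=\lambda(\chi(a))_{\chi\in\cX}$ with $\lambda>0$.

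For $t>0$, put $U=e^{3\lfloor t\rfloor/5}$. By~\eqref{tail}, we have $\|\bk(t)-\bk^U(t)\|\le1/t$ outside a set of finite measure. By Lemma~\ref{transfer lemma}(a), the point $(e_t,\bk(t))$ lies in any given neighborhood of $(\omega,\by)$ for a set of $t$ of infinite measure. Using Lemma~\ref{primes lemma}, we may therefore let $t\to\infty$ along a sequence for which
\[
(e_t,\bk^U(t))\to(\omega,\by),
\]
and for which there are primes $p\equiv a\pmod q$ with $0<\log p-t\ll e^{-2t/3}$. In particular $U\asymp p^{3/5}$.

Set $\delta=U^{-1}\exp(-\lambda/\kappa_p)$. For $0\le s\le\delta$ and large $t$, we still have $\log p+s-t\ll e^{-2t/3}$. The derivative of $\bk^U$ is $O(U\log U)$, which is $o(e^{2t/3})$. Hence, uniformly for these~$s$,
\[
\big(e_{\log p+s},\bk^U(\log p+s)\big)\to(\omega,\by).
\]
Now apply Lemma~\ref{spike lemma} to each character with $\cJ=(U,\infty)$. Our choice of $\delta$ makes $\kappa_p\ell(\delta)=\lambda$, and the bound in that lemma is $O(p^{-1/10}\log^3p)$ for large~$p$. Thus
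\[
\frac1\delta\int_0^\delta\big\|\bk(\log p+s)-\bk^U(\log p+s)-i\bw\big\|^2ds\to0.
\]
By Lemma~\ref{transfer lemma}(b), the point $(e_{\log p+s},\bk(\log p+s))$ belongs to $\Sigma(\bZ)$ for almost all~$s$. We can therefore choose such points converging to $(\omega,\by+i\bw)$, and $\Sigma(\bZ)$ is closed.
\end{proof}

The translations in Proposition~\ref{key prop} do not change the value of $F$. The role of our hypotheses will be to make them visible. For a real character we also need the following fact, whose first half is the classical argument of Littlewood.

\begin{lemma}\label{real lemma}
If $\chi\in\cX$ is real, then $\supp(\Re Z_\chi)=\R$.
\end{lemma}

\begin{proof}
Let $S$ be this support. By Lemma~\ref{transfer lemma}(b), $\Re k_\chi(t)\in S$ for almost all real~$t$. Convolving with the Fej\'er kernel, which~\eqref{tail} allows us to do term by term, we find that
\[
\sum_{\gamma\in\Gamma(\chi),\ \gamma\le T}m_\gamma\Big(1-\frac\gamma T\Big)\frac{\frac12\cos\gamma t+\gamma\sin\gamma t}{\frac14+\gamma^2}
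\]
lies in the closed convex hull of $S$ for all $t$ and~$T$. At $t=\pm1/T$ the cosines contribute $O(1)$. The sines all have the sign of $t$, and they contribute $\gg\log T$ in absolute value by~\eqref{counting}. So $S$ is unbounded above and below.

Suppose that $S$ omits an open interval, and let $J$ be the open middle third of that interval. By~\eqref{explicit psi}, the right-continuous function
\[
g(t)=-\tfrac12e^{-t/2}\psi(e^t,\chi)-\ord_{s=1/2}L(s,\chi)
\]
equals $\Re k_\chi(t)+o(1)$ almost everywhere, so it avoids $J$ for all large~$t$. By Lemma~\ref{transfer lemma}(a), it takes values on both sides of $J$ for arbitrarily large~$t$. This is impossible, because $g$ is piecewise continuous and its jumps tend to~$0$.
\end{proof}

\section{Existence of the logarithmic densities}\label{existence section}

Let $\cA$ be balanced. Then the indicator function of $\cA$ on $\Gamma(q)$ extends to a $\Q$-linear map $\tau\colon\cD\to\Q$. For $z=e^{i\theta}$, the element
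\begin{equation}\label{rotation}
\omega_{\cA,z}=e^{i\theta\tau}\in\Omega
\end{equation}
takes the value $z$ on $\cA$ and the value $1$ on the rest of~$\Gamma(q)$. To use these rotations we must know that the quantity being rotated is almost never zero. This is a uniqueness theorem of the kind studied by Helson and Lowdenslager~\cite{HL}.

\begin{lemma}\label{uniqueness lemma}
Let $Q$ be a homogeneous polynomial of degree $1$ or $2$, and let each of $\cA_1,\dots,\cA_n$ be a subset of some~$\Gamma(\chi)$. If $Q(k_{\cA_1}(t),\dots,k_{\cA_n}(t))$ is nonzero on a set of positive measure, then $Q(Z_{\cA_1},\dots,Z_{\cA_n})\ne0$ almost surely. In particular, $Z_\cA\ne0$ almost surely for every nonempty $\cA\subset\Gamma(\chi)$.
\end{lemma}

\begin{proof}
All frequencies are positive, so $Z^T_{\cA_j}(\omega e_t)/(t+i)$ belongs to the Hardy space $H^2$ of the upper half-plane. By~\eqref{tail}, it converges in $L^2(\R)$ to $Z_{\cA_j}(\omega;t)/(t+i)$, uniformly in~$\omega$. Hence
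\[
h_\omega(t)=(t+i)^{-2}Q\big(Z_{\cA_1}(\omega;t),\dots,Z_{\cA_n}(\omega;t)\big)
\]
lies in $H^1$ and depends continuously on $\omega$ in that space. The set of $\omega$ with $h_\omega=0$ is closed, is invariant under the dense subgroup $\{e_t\}$, and does not contain~$1$. It is therefore empty.

A nonzero function in $H^1$ is nonzero almost everywhere on the real line, by the theorem of F.~and M.~Riesz \cite[Chapters~2 and~11]{Du}. For almost every $\omega$ we have $Z_{\cA_j}(\omega;t)=Z_{\cA_j}(\omega e_t)$ for almost all $t$, so Fubini's theorem gives the first claim. For the second, note that $k_\cA(t)e^{-i\gamma t}$ has nonzero mean value when $\gamma\in\cA$.
\end{proof}

\begin{prop}\label{null prop}
Let $1\le i<j\le r$.
\begin{enumerate}
\item If some anchored $\chi$ has $\chi(a_i)\ne\chi(a_j)$, then the hyperplane $x_i=x_j$ is $\mu$-null.
\item If some $\Gamma(\chi)$ has two disjoint balanced subsets, or if some $\chi$ and $\overline\chi$ are both anchored, then every sphere is $\mu$-null.
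\item If $\Gamma(q)$ is balanced, then the hyperplane $x_i=x_j$ and all spheres are $\mu$-null.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cA_1,\dots,\cA_n$ be disjoint balanced sets. Put $\bY_l=\sum_\chi\overline\bv_\chi Z_{\cA_l\cap\Gamma(\chi)}$ and $F_0=F+2\Re\sum_l\bY_l$. Translating by the elements~\eqref{rotation}, we see that
\[
F_0(\omega)-\sum_{l=1}^n\big(z_l\bY_l(\omega)+\overline{z_l\bY_l(\omega)}\big)
\]
has law $\mu$ for every $z\in\T^n$. Substituting this vector into a polynomial $P$ gives a trigonometric polynomial in~$z$. Suppose that one of its coefficients is nonzero for almost every~$\omega$. Its zero set in $\T^n$ is then null for almost every $\omega$, and Fubini's theorem gives $\mu(P=0)=0$. We find such a coefficient in each case.

(a) Take $P=x_i-x_j$ and one balanced set $\cA_1\subset\Gamma(\chi)$. The coefficient of $z_1$ is $(\overline\chi(a_j)-\overline\chi(a_i))Z_{\cA_1}$, and Lemma~\ref{uniqueness lemma} applies.

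(b) Take $P=\|\bx-\bc\|^2-R^2$. If $\cA_1,\cA_2\subset\Gamma(\chi)$, then the coefficient of $z_1\overline z_2$ is $2rZ_{\cA_1}\overline{Z_{\cA_2}}$. If $\chi$ is complex, $\cA_1\subset\Gamma(\chi)$, and $\cA_2\subset\Gamma(\overline\chi)$, then the coefficient of $z_1z_2$ is $2rZ_{\cA_1}Z_{\cA_2}$. If $\chi$ is real and $\cA_1\subset\Gamma(\chi)$, then the coefficient of $z_1^2$ is $rZ_{\cA_1}^2$. Lemma~\ref{uniqueness lemma} applies each time.

(c) Take $\cA_1=\Gamma(q)$ and either of the two polynomials above. If $Q$ is the leading form of $P$, the coefficient of the highest power of $z_1$ is $\pm Q(\bY_1)$. Fix a prime $p>q$ with $p\equiv a_i\pmod q$, and apply Lemma~\ref{spike lemma} with $\cJ=[2,\infty)$. For each small $\delta$ there is a set of $s$ of positive measure on which
\[
\sum_{\chi\in\cX}\overline\bv_\chi k_\chi(\log p+s)=\sqrt{-1}\,\kappa_p\log(1/\delta)\,\bd+O_p(1),
\qquad\text{where}\quad\bd=\sum_{\chi\in\cX}\chi(a_i)\overline\bv_\chi.
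\]
The $i$th coordinate of $\bd$ is $\phi(q)-1$ and the others are $-1$, so $Q(\bd)\ne0$. Taking $\delta$ small verifies the hypothesis of Lemma~\ref{uniqueness lemma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main theorem}(a)]
Each ordering~\eqref{ordering} says that $E(x)$ lies in a certain open wedge. The boundary of that wedge, like the set of ties, is contained in the union of the hyperplanes $x_i=x_j$. These are $\mu$-null by Proposition~\ref{null prop}(a).
\end{proof}

\section{The support of $\mu$ is invariant under translations}\label{support section}

The remaining assertions rest on one statement, which we prove separately for the three kinds of flexible character.

\begin{prop}\label{invariance prop}
If $\chi$ is flexible, then $\supp\mu+\cV_\chi=\supp\mu$.
\end{prop}

\subsection{Rotatable and separated characters}

\begin{lemma}\label{twist lemma}
Let $R\colon\Omega\to\R^r$ be continuous, and let $(z_{\chi'})_{\chi'\in\cX}$ be complex numbers with $z_\chi\ne\overline{z_{\overline\chi}}$. Then the support of the law of
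\begin{equation}\label{twisted}
R(\omega)-2\Re\sum_{\chi'\in\cX}z_{\chi'}\overline\bv_{\chi'}Z_{\chi'}(\omega)
\end{equation}
is invariant under translation by~$\cV_\chi$.
\end{lemma}

\begin{proof}
The vector~\eqref{twisted} is a continuous function of the pair $(\omega,\bZ(\omega))$, so the support in question is the closure of the image of~$\Sigma(\bZ)$. Apply Proposition~\ref{key prop} with $w_\chi=w$, $w_{\overline\chi}=\overline w$, and all other coordinates zero. If $\chi$ is complex, the image is translated by
\[
-2\Re\big(iw(z_\chi-\overline{z_{\overline\chi}})\overline\bv_\chi\big),
\]
where $w\in\C$ is arbitrary. If $\chi$ is real, it is translated by $2w(\Im z_\chi)\bv_\chi$, where $w\in\R$ is arbitrary. In both cases these vectors fill out~$\cV_\chi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{invariance prop} for rotatable $\chi$]
Take $\omega_0$ and $(z_{\chi'})$ from Lemma~\ref{Kronecker lemma}. Then $F(\omega_0\omega)$ has the form~\eqref{twisted}, where $R$ is given by an absolutely convergent Fourier series and so is continuous. The law of $F(\omega_0\omega)$ is $\mu$. Since the $z_{\chi'}$ are unimodular, the condition $z_\chi z_{\overline\chi}\ne1$ is the one required in Lemma~\ref{twist lemma}.
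\end{proof}

\begin{proof}[Proof of Proposition~\ref{invariance prop} for separated $\chi$]
The space $\cD$ is the direct sum of the two spans in Definition~\ref{flexible def}(c), and $\Omega$ is the product of their dual groups. Hence $F_\cP=-2\Re\sum_{\chi'\in\cP}\overline\bv_{\chi'}Z_{\chi'}$ and $F-F_\cP$ are independent, and $\supp\mu$ is the closure of the sum of their supports. It suffices to show that $\supp F_\cP$ is invariant under~$\cV_\chi$. For complex $\chi$ this is Lemma~\ref{twist lemma}, with $(z_{\chi'})$ the indicator function of~$\cP$. For real $\chi$ it is Lemma~\ref{real lemma}.
\end{proof}

\subsection{Block-robust characters}

Call a block $\cA$ \emph{long} if $\sup\cA-\min\cA>1$, and \emph{short} otherwise. With $T=\min\cA$, put $\beta(\cA)=\log(T+2)/T$ if $\cA$ is long and $\beta(\cA)=1/T$ if it is short. We first show that the terms of a finite block cannot cancel too well throughout an interval.

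\begin{lemma}\label{block lemma}
Let $I$ be a nonempty bounded open interval. For finite blocks $\cA$ with $\min\cA$ sufficiently large in terms of $I$, we have $\int_I|k_\cA(t)|\,dt\gg_I\beta(\cA)$.
\end{lemma}

\begin{proof}
Write $T=\min\cA$ and $H=\max\cA-T$. Choose $0<\eta<1$ so that $\eta|t|\le\frac12$ on~$I$. If $H\le\eta$, then for $t\in I$ and large $T$, every term of $iTe^{-iTt}k_\cA(t)$ has real part at least $\frac12$. Thus $|k_\cA(t)|\ge1/(2T)$ on~$I$.

It remains to show that $\int_I|k_\cA|\gg_I(\log T)/T$ when $H\ge\eta$. Suppose not. Then there is a sequence of blocks with $T\to\infty$ and $H\to H_0\in[\eta,\infty]$ along which the integral is $o((\log T)/T)$. By~\eqref{counting}, the measures
\[
\frac{2\pi}{\log T}\sum_{\gamma\in\cA}m_\gamma\delta_{\gamma-T}
\]
converge vaguely to Lebesgue measure on $[0,H_0)$, and they give mass $O(\log(n+2))$ to $[n,n+1]$. Fix a nonzero $w\in C_c^\infty(I)$, and let $\widehat w(u)=\int w(t)e^{iut}dt$. Since $\widehat w$ decays rapidly, for every real $\xi$ we have
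\[
\frac{2\pi iT}{\log T}\int_Ik_\cA(t)w(t)e^{-i(T+\xi)t}dt
=\frac{2\pi}{\log T}\sum_{\gamma\in\cA}\frac{iTm_\gamma}{\frac12+i\gamma}\widehat w(\gamma-T-\xi)
\to\int_0^{H_0}\widehat w(u-\xi)\,du.
\]
The left side tends to $0$, so the last integral vanishes for all~$\xi$. Differentiating in $\xi$ shows that $\widehat w$ has period $H_0$ if $H_0<\infty$, and that $\widehat w=0$ if $H_0=\infty$. As $\widehat w$ tends to $0$ at infinity, both alternatives contradict $w\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{invariance prop} for block-robust $\chi$]
For any disjoint balanced subsets $\cA_1,\dots,\cA_n$ of $\Gamma(\chi)$, we claim that almost every real $t$ satisfies
\begin{equation}\label{reachable}
F(1;t)-2\Re\Big(\overline\bv_\chi\sum_{j=1}^n(z_j-1)k_{\cA_j}(t)\Big)\in\supp\mu\qquad\text{for all }z\in\T^n.
\end{equation}
For each fixed $z$, this is Lemma~\ref{transfer lemma}(b) with $\omega=\prod_j\omega_{\cA_j,z_j}$. The claim follows by using a countable dense set of $z$, since the support is closed.

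Now let $\cA_1,\cA_2,\dots$ be a finite or infinite family of disjoint balanced blocks of infinite total weight. Fix $\bx\in\supp\mu$, $\ep>0$, and a reduced residue $a$, and take $p$ and $I$ from Corollary~\ref{base point cor}.

\smallskip
\emph{Case 1: $\sum_j\beta(\cA_j)=\infty$.} There are then infinitely many blocks, and so each is finite. Put
\[
\Delta_n(t)=\sum_{j\le n}|k_{\cA_j}(t)|-\Big|\sum_{j\le n}k_{\cA_j}(t)\Big|-2\Big(\sum_{j\le n}|k_{\cA_j}(t)|^2\Big)^{1/2}.
\]
By Lemma~\ref{block lemma}, the integral of the first term over $I$ tends to infinity with~$n$. The integrals of the other two terms are $O_I(1)$, by~\eqref{mean square} and the disjointness of the blocks. Given $y\in\C$, we may therefore fix $n$ so that $\Delta_n(t)>|y|$ on a subset of $I$ of positive measure.

For such $t$, none of the $n+1$ lengths $|k_{\cA_j}(t)|$ and $|y+\sum_jk_{\cA_j}(t)|$ exceeds the sum of the others. They are thus the sides of a closed polygon, as in \cite[Lemma~6.1]{MN}. In other words, $\sum_j(z_j-1)k_{\cA_j}(t)=y$ for some $z\in\T^n$. By~\eqref{reachable}, the point $\bx-2\Re(y\overline\bv_\chi)$ is within $\ep$ of $\supp\mu$. As $\ep$ and $y$ are arbitrary, $\bx+\cV_\chi\subset\supp\mu$.

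\smallskip
\emph{Case 2: $\sum_j\beta(\cA_j)<\infty$.} Write $T_j=\min\cA_j$ and $T_j'=\sup\cA_j$. A short block has weight at most $2/T_j$, and $\sum1/T_j$ converges. Hence $\sum\log(T_j'/T_j)$, taken over the long blocks, is infinite.

Let $\cA$ be the union of the long blocks. It is balanced, because relations have finite support. Let $\cJ$ be the union of the corresponding disjoint intervals $[T_j,T_j']\cap[2,\infty)$. In Lemma~\ref{spike lemma} we then have $\ell(\delta)\to\infty$ as $\delta\to0$, while the upper bound stays $O_{p,\cJ}(1)$. The ordinates below $2$ contribute $O(1)$. So for each small $\delta$ there is a set of $t\in I$ of positive measure on which
\[
k_\cA(t)=i\kappa_p\chi(a)\ell(\delta)+O_{p,\cJ}(1).
\]
Given $\lambda\in\R$, take $z=\exp\big(i\lambda/(\kappa_p\ell(\delta))\big)$. For these $t$ we have $(z-1)k_\cA(t)=-\lambda\chi(a)+o(1)$ as $\delta\to0$. Applying~\eqref{reachable} to the single set $\cA$, we find that $\bx+2\lambda\Re(\chi(a)\overline\bv_\chi)$ is within $\ep$ of $\supp\mu$. As $\bx$ and $\ep$ are arbitrary, the support is invariant under all real multiples of $\Re(\chi(a)\overline\bv_\chi)$. These vectors span $\cV_\chi$ as $a$ varies.
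\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{main theorem}(b)]
By Proposition~\ref{invariance prop} and the spanning hypothesis, we have $\supp\mu+\R(1,\dots,1)=\R^r$. The open wedge attached to an ordering is invariant under $\R(1,\dots,1)$, so it meets $\supp\mu$. The race is therefore lower inclusive, and it is inclusive whenever part~(a) applies.

Suppose that the block-robust characters suffice for the spanning condition. Then their spaces $\cV_\chi$ are not all contained in any one hyperplane $x_i=x_j$. These characters are anchored, so the hypothesis of~(a) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main theorem}(c)]
By Proposition~\ref{invariance prop}, the nonempty set $\supp\mu\subset\cV$ is invariant under $\cV$, so it equals~$\cV$. Thus the race is fully supported. Under the additional hypothesis, the boundary of every ball is $\mu$-null by Proposition~\ref{null prop}(b), and so the densities exist.
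\end{proof}

\begin{proof}[Proof of Corollary~\ref{all races cor}]
Every race is a projection of the full one, so we may take $r=\phi(q)$. Since $\cV_{\overline\chi}=\cV_\chi$, Theorem~\ref{main theorem}(c) applies if there is no exceptional character. If the real character $\chi_1$ is exceptional, Proposition~\ref{invariance prop} shows that $\supp\mu$ is invariant under the orthogonal complement of $\bv_{\chi_1}$ in~$\cV$. Moreover
\[
\bv_{\chi_1}\cdot F=\bv_{\chi_1}\cdot\bb-2\phi(q)\Re Z_{\chi_1}
\]
has support $\R$ by Lemma~\ref{real lemma}. Hence $\supp\mu=\cV$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{degree theorem}]
For~(b), take $M_\gamma=\lfloor(\log\gamma)^3\rfloor$ when $\gamma>T_0$ and $M_\gamma=0$ otherwise. Then~\eqref{M condition} follows from~\eqref{counting}. A relation of type $\chi$ has degree $2$, so every $\chi\in\cX$ is rotatable, and Theorem~\ref{main theorem}(c) applies. The hypothesis of~(a) implies that of~(b). It also says that $\Gamma(q)$ is balanced, so the densities of all wedges and balls exist by Proposition~\ref{null prop}(c).
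\end{proof}

\begin{proof}[Proof of Theorem~\ref{character theorem}]
A tail of $\Gamma(\chi)$ is a block of infinite weight. So in~(a) every character is block-robust and anchored. In~(b) every character is separated, with $\cP=\{\chi\}$. Both parts now follow from Theorem~\ref{main theorem}.
\end{proof}

\appendix

\section{A form of Kronecker's theorem}\label{Kronecker appendix}

We use the method of products of nonnegative kernels, due to Bohr and Jessen~\cite{BJ}. For quantitative forms of Kronecker's theorem that involve only relations with small coefficients, see Chen~\cite{Ch}; for the use of such relations in oscillation theorems, see Diamond~\cite{Di}. Here the target point is itself allowed to vary, so that only relations of one type need to be excluded.

\begin{lemma}\label{Kronecker lemma}
If $\chi$ is rotatable, there are $\omega_0\in\Omega$ and $(z_{\chi'})\in\T^\cX$ such that $z_\chi z_{\overline\chi}\ne1$ and
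\begin{equation}\label{close}
\sum_{\chi'\in\cX}\sum_{\gamma\in\Gamma(\chi')}\frac{m_\gamma}\gamma\,|\omega_0(\gamma)-z_{\chi'}|<\infty.
\end{equation}
\end{lemma}

\begin{proof}
For an integer $M\ge0$ and $\xi\in\T$, put
\[
\theta_M=\frac\pi{M+2},\qquad B_M(\xi)=\sum_{j=1}^{M+1}\sin(j\theta_M)\xi^j,\qquad K_M(\xi)=|B_M(\xi)|^2.
\]
Then $K_M$ is a trigonometric polynomial of degree at most $M$, with nonnegative coefficients and positive constant term. The addition formula for the sine gives
\[
(\Re\xi-\cos\theta_M)B_M(\xi)=\tfrac12(1+\xi^{M+2})\sin\theta_M.
\]
Hence $(\Re\xi-\cos\theta_M)K_M(\xi)$ also has nonnegative coefficients.

On the compact group $\Omega\times\T^\cX$, define a character $\xi_\gamma(\omega,z)=\omega(\gamma)\overline{z_{\chi'}}$ for each $\gamma\in\Gamma(\chi')$. Let $M_\gamma$ be as in Definition~\ref{flexible def}(b). Let $\nu_T$ be the probability measure on this group whose density is proportional to $\prod_{\gamma\le T}K_{M_\gamma}(\xi_\gamma)$. Every character has Haar integral $0$ or~$1$, so the nonnegativity of the coefficients implies that $\int\Re\xi_\gamma\,d\nu_T\ge\cos\theta_{M_\gamma}$ for $\gamma\le T$. By the Cauchy--Schwarz inequality,
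\begin{equation}\label{concentration}
\int|\xi_\gamma-1|\,d\nu_T\le(2-2\cos\theta_{M_\gamma})^{1/2}\le\frac\pi{M_\gamma+2}\qquad(\gamma\le T).
\end{equation}
The character $z_\chi z_{\overline\chi}\prod_\gamma\xi_\gamma^{n_\gamma}$ is trivial exactly when $(n_\gamma)$ is a relation of type~$\chi$. By hypothesis this never happens when $|n_\gamma|\le M_\gamma$ for all $\gamma$, and so
\begin{equation}\label{mean zero}
\int z_\chi z_{\overline\chi}\,d\nu_T=0.
\end{equation}

Let $\nu$ be a weak limit point of $\nu_T$ as $T\to\infty$. It satisfies~\eqref{mean zero}, and it satisfies~\eqref{concentration} for every~$\gamma$. By~\eqref{M condition}, the series $\sum_\gamma m_\gamma|\xi_\gamma-1|/\gamma$ has finite integral, so~\eqref{close} holds at $\nu$-almost every point. By~\eqref{mean zero}, we have $z_\chi z_{\overline\chi}\ne1$ on a set of positive $\nu$-measure. Any point with both properties will do.
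\end{proof}

\end{document}
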